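\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dm}{d_{\rm mix}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\begin{center}
{\Large\bf Portmanteau inequalities without smoothness:\\[3pt]
convex sets and sharp mixed rates on the Poisson space}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent{\bf Abstract}: Bourguin and Peccati compared a vector of Poisson functionals with a target having independent Poisson and Gaussian components, using test functions that are smooth in the Gaussian variables. We prove an inequality of this kind, still linear in its coefficients, for the indicators of all sets with convex sections. It contains one new coefficient. A counterexample shows that the original coefficients cannot give better than a square-root bound. We deduce: (1) a second order Poincar\'e inequality in the convex distance under $(2+\varepsilon)$-moment assumptions, which is new even in dimension one, (2) a multidimensional fourth moment theorem in the convex distance with the optimal exponent, (3) the exact rate of mixed convergence for subgraph counts in random geometric graphs.}

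\section{Introduction and framework}

\subsection{Overview}

Let $F$ and $G$ be functionals of a Poisson measure, with values in $\ZZ_+^d$ and $\R^m$. The portmanteau inequality of Bourguin and Peccati \cite[Theorem 2.1]{BP} bounds the distance between $(F,G)$ and an independent Poisson--Gaussian pair by a sum of six coefficients built from Malliavin operators. In the Gaussian variables, its test functions are Lipschitz if $m=1$ and three times differentiable if $m\ge2$. The recent mixed approximations of Imai \cite{Ima} also use the latter class. The probability of an event such as $\{F=0,\,G\in A\}$ can then be estimated only after smoothing, which costs a power of the rate.

Our main result, Theorem \ref{t:main}, avoids this loss. It holds in a distance that is the total variation distance in $F$ and the convex distance in $G$. One would like such a statement to hold with the six original coefficients. Theorem \ref{t:counter} shows that this is false, already for $d=0$ and $m=1$. Three applications are developed.

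\begin{itemize}
\item[--] {\it Second order Poincar\'e inequalities.} The three kinds of terms that control smooth distances also control the convex distance. Up to an absolute constant, the extra terms in the Kolmogorov bound of Trauthwein and Yukich \cite{TY} can be deleted. We also obtain the convex distance bound under minimal moments that was left open in \cite{Tr2}.
\item[--] {\it Multiple integrals.} The convex distance is bounded by the square root of the excess fourth moment.
\item[--] {\it Random graphs.} In the model treated in \cite{BP} we prove matching upper and lower bounds. The rate is the square of the one obtained there for smooth test functions.
\end{itemize}

\begin{remark}[Earlier work and borrowed ideas]
For $d=0$ and $m=1$, Kolmogorov bounds with various additional terms appear in \cite{Sch,ET,LPS,LPY,Tr1,TY}. For $d=0$ and $m\ge2$, the closest results are those of Schulte and Yukich \cite{SY} and of Lachi\`eze-Rey, Peccati and Yang \cite{LPY}; they require higher moments and carry higher powers of $m$.

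As in \cite{BP}, we treat $F$ as a parameter during the Gaussian approximation. The Poisson part uses Barbour's generator method \cite{Bar}. The smoothing and the bootstrap come from G\"otze \cite{Got}, Bentkus \cite{Ben} and Rai\v c \cite{Rai}, and the use of H\"older's inequality on a boundary layer from \cite{SY,NPY}. Splitting a random Stein kernel into its mean and its fluctuation is an idea used in dimension one in \cite{CS,CRX}. The new ingredients are the depth function of Lemma \ref{l:depth}, the scale-by-scale expansion \eqref{e:R}--\eqref{e:Rbound}, and the counterexample.
\end{remark}

\begin{remark}[What is not proved]
Our bound contains Bentkus's factor $m^{1/4}$ and a factor $\log m$. For sums of independent vectors, Ling \cite{Lin} and Zhilova \cite{Zhi} have recently obtained dimension-free bounds. We do not know whether this is possible for general Poisson functionals. We have not computed our absolute constants.
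\end{remark}

Section \ref{s:results} states and discusses the results. Section \ref{s:proofs} proves the general theorems, and Section \ref{s:graphs} deals with random graphs. The facts quoted from Malliavin calculus are listed in the Appendix.

\subsection{Framework}

Let $\eta$ be a Poisson measure on a Borel space $(Z,\mathscr Z)$ with $\sigma$-finite non-atomic control $\mu$. We write $\hat\eta=\eta-\mu$, and $I_k$ for the multiple integral of order $k$ with respect to $\hat\eta$. For a functional $W$, set $D_zW=W(\eta+\delta_z)-W(\eta)$ and $D^2_{y,z}=D_yD_z$. The space $\dom D$ consists of those $W\in L^2(\PP)$ such that $\E\int(D_zW)^2\mu(dz)<\infty$. The operator $L^{-1}$ annihilates constants and multiplies the $k$th chaos by $-1/k$. Operators act on vectors componentwise.

The symbol $|\cdot|$ is the Euclidean norm, also for matrices and tensors, and $\|W\|_p=(\E|W|^p)^{1/p}$. We write $\|\cdot\|_{\rm op}$ for the norm of a tensor as a multilinear form, $e_1,e_2,\dots$ for the canonical basis vectors, and $\Phi$ for the standard normal distribution function. The letter $K$ denotes an absolute constant that may change from line to line.

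\section{Discussion of the main results}\label{s:results}

\subsection{General bounds and mixed regimes}

Fix $d\ge0$, $m\ge1$ and $p\in(1,2]$, and put $q=p/(p-1)$. We consider:
\begin{itemize}
\item[--] a vector $V=(F,G)$ with components in $\dom D$, where $F$ has values in $\ZZ_+^d$ and mean $\lambda$, and $G$ has values in $\R^m$ and mean zero;
\item[--] a target $H=(X,N)$, independent of $V$, whose $d+m$ components are independent, with $X^{(i)}\sim{\rm Po}(\lambda_i)$ and $N\sim\mathscr N(0,I)$.
\end{itemize}
We compare their laws by means of
\[
\dm(V,H)=\sup\big|\PP(G\in A_F)-\PP(N\in A_X)\big|,
\]
where the supremum runs over all families $(A_j)_{j\in\ZZ_+^d}$ of convex Borel subsets of $\R^m$. This distance dominates $d_{TV}(F,X)$. For $d=0$ it is the convex distance, and if moreover $m=1$ it dominates the Kolmogorov distance $d_K$.

Write
\begin{equation}\label{e:fields}
F_z=F+D_zF,\qquad U_z=-D_zL^{-1}F,\qquad u_z=-D_zL^{-1}G,\qquad v_z=D_zG .
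\end{equation}
For $t>0$ let $\theta_t(v)=v/\sqrt{t^2+|v|^2}$, and define
\begin{gather*}
\Sigma=\int u_z\otimes v_z\,\mu(dz),\qquad
T_t=\int u_z\otimes v_z\otimes\theta_t(v_z)\,\mu(dz),\qquad
S_t=\int|u_z||v_z||\theta_t(v_z)|^2\mu(dz),\\
\phi(t)=\|T_t-\E T_t\|_p+\|S_t-\E S_t\|_p .
\end{gather*}
Thus $T_t$ and $S_t$ are analogues of $\Sigma$ in which jumps smaller than $t$ are damped. Our coefficients are
\begin{align*}
\alpha&=\sum_{i,j=1}^d\E\Big|\lambda_i\one_{i=j}-\int U^{(i)}_z\one_{\{F_z-F=e_j\}}\mu(dz)\Big|
+2\sum_{i=1}^d\E\int|U_z^{(i)}|\one_{\{F_z-F\notin\{0,e_1,\dots,e_d\}\}}\mu(dz),\\
\beta&=\E\int|u_z|\one_{\{F_z\ne F\}}\mu(dz),\qquad\qquad\ \gamma_1=\|\Sigma-I\|_p,\\
\gamma_2&=\E\int|u_z||v_z|(1\wedge|v_z|)\,\mu(dz),\qquad
\gamma_3=\int_0^1(1\wedge m^{1/4}t)^{1/q}\,\phi(t)\,\frac{dt}{t}.
\end{align*}
If $d=0$, then $\alpha=\beta=0$. The coefficient $\gamma_3$ vanishes when $G$ is in the first chaos. Since
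\begin{equation}\label{e:weight}
\int_0^1(1\wedge m^{1/4}t)^{1/q}\frac{dt}t=q+\tfrac14\log m,
\end{equation}
it is always at most $(q+\log m)\sup_t\phi(t)$.

\begin{theorem}[Portmanteau inequality for convex sets]\label{t:main}
There is an absolute constant $K$ such that
\begin{equation}\label{e:main}
\dm(V,H)\le\alpha+K\big\{\beta+(q+\log m)\gamma_1+m^{1/4}\gamma_2+\gamma_3\big\}.
\end{equation}
\end{theorem}

\begin{remark}[Comparison with \cite{BP}]
Let $|\cdot|_1$ be the sum of the absolute values of the entries, and let $Q(x)=|x|_1^2-\sum_jx_j$. The three Poisson coefficients of \cite{BP} add up to
\[
\bar\alpha=\sum_{i,j}\E\Big|\lambda_i\one_{i=j}-\int U_z^{(i)}D_zF^{(j)}\mu(dz)\Big|+\E\int|U_z|_1Q(D_zF)\mu(dz).
\]
The other three are $\bar\beta=\E\int|u|_1|DF|_1d\mu$, $\bar\gamma_1=\E|\Sigma-I|_1$ and $\bar\gamma_2=\E\int|u|_1|v|_1^2d\mu$. Every $x\in\ZZ^d\setminus\{0,e_1,\dots,e_d\}$ satisfies $|x|_1+2\le2Q(x)$, so $\alpha\le2\bar\alpha$. Clearly $\beta\le\bar\beta$ and $\gamma_2\le\bar\gamma_2$. Apart from dimensional factors, the price of the non-smooth distance is therefore an $L^p$ norm in $\gamma_1$, with any $p>1$, and the term $\gamma_3$. Our constants do not depend on $d$ or $\lambda$.

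A positive definite target covariance $C$ is handled by applying \eqref{e:main} to $C^{-1/2}G$. A singular $C$, which \cite{BP} allows, must be excluded: the target then lives on a hyperplane, and an arbitrarily small perturbation of it can be at convex distance one.
\end{remark}

For $d=0$ and $m=1$, the sum $\bar\gamma_1+\bar\gamma_2$ bounds the Wasserstein distance \cite{PSTU}, whence $d_K(G,N)\le2(\bar\gamma_1+\bar\gamma_2)^{1/2}$. The exponent $1/2$ cannot be increased.

\begin{theorem}[The original coefficients do not suffice]\label{t:counter}
Let $d=0$, $m=1$ and $\varepsilon>0$. There are centered $G_n\in\dom D$, built on a unit rate Poisson measure on $\R$, such that $\bar\gamma_1+\bar\gamma_2\to0$ and
\[
d_K(G_n,N)\ge(\bar\gamma_1+\bar\gamma_2)^{1/2+\varepsilon}.
\]
Moreover, $\gamma_1+\gamma_2=o(d_K(G_n,N))$ for every $p\in(1,3/2)$.
\end{theorem}

So $\gamma_3$ cannot be removed from \eqref{e:main} when $p<3/2$. We leave open whether it can be removed for larger $p$.

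\subsection{Second order Poincar\'e inequalities}

The usual method for estimating $\gamma_1$ bounds $\gamma_3$ by the same quantity. Set
\begin{align*}
\zeta_p&=\bigg(\int\Big(\int\|D^2_{y,z}G\|_{2p}\big(\|D_zG\|_{2p}+\|D^2_{y,z}G\|_{2p}\big)\mu(dz)\Big)^p\mu(dy)\bigg)^{1/p},\\
\mathcal L&=\min\bigg\{\inf_{2\le r\le3}\int\E|D_zG|^r\mu(dz),\ \Big(m\int\E|D_zG|^4\mu(dz)\Big)^{1/2}\bigg\}.
\end{align*}

\begin{theorem}\label{t:poinc}
If $\Cov(G)=I$, then
$\dm(V,H)\le\alpha+K\{\beta+(q+\log m)\zeta_p+m^{1/4}\mathcal L\}$.
\end{theorem}

\begin{remark}
Take $d=0$. Terms of this form were known to control smooth distances \cite{Tr2}. For the convex distance, the inequality of \cite{SY} has further terms involving sixth moments. Here moments of order $2p$ are enough.

Now let also $m=1$ and $p=2$. In the notation of \cite[Theorem 2.1]{TY}, without marks and up to constants, the Wasserstein distance is at most $\hat\gamma_1+\hat\gamma_2+\hat\gamma_3$, and $d_K$ is at most $\hat\gamma_1+\hat\gamma_2+\hat\gamma_4+\hat\gamma_5+\hat\gamma_6$. Theorem \ref{t:poinc} gives
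\[
d_K(G,N)\le K\big(\hat\gamma_1+\hat\gamma_2+\min\{\hat\gamma_3,\hat\gamma_4\}\big).
\]
\end{remark}

\subsection{The case of multiple integrals}

\begin{theorem}[Fourth moment bound]\label{t:fourth}
Let $G^{(i)}=I_{k_i}(f_i)\in L^4(\PP)$, $i=1,\dots,m$, satisfy $\Cov(G)=I$. Then $\Theta:=\E|G|^4-\E|N|^4$ is non-negative, and
\[
\dm(V,H)\le\alpha+K\beta+C\sqrt\Theta,
\]
where $C$ depends only on $m$ and $k_1,\dots,k_m$.
\end{theorem}

The exponent is optimal: $G=\hat\eta(B)/\sqrt{\mu(B)}$ lives on a lattice of mesh $\sqrt\Theta$. For $d=0$, the order $\sqrt\Theta$ was known in the Kolmogorov distance when $m=1$ \cite{DP,Zhe}. For vectors, fourth moment bounds were proved in smooth distances in \cite{DVZ} and in the Wasserstein distance in \cite{FK}.

\subsection{Applications to random graphs}

Let $f$ be a bounded continuous probability density on $\R^\ell$, and let $\eta$ have control $\mu_n(dx)=nf(x)dx$. Fix integers $2\le k_0<k$ and radii $t_n$ with $t_n^\ell\sim n^{-k/(k-1)}$. Join two points of $\eta$ when their distance is less than $t_n$.

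Let $d,m\ge1$, and let $\Gamma_1,\dots,\Gamma_{d+m}$ be pairwise non-isomorphic connected graphs. The first $d$ have $k$ vertices and the last $m$ have $k_0$ vertices. Each is assumed feasible, that is, induced by a set of configurations of positive Lebesgue measure. Let $M_a$ be the number of induced copies of $\Gamma_a$. Define $V_n=(F,G)$ by
\[
F=(M_1,\dots,M_d),\qquad G^{(j)}=(M_{d+j}-\E M_{d+j})/\sqrt{\Var M_{d+j}},
\]
and let $H_n$ be the corresponding target.

\begin{theorem}[Exact mixed rate]\label{t:graphs}
As $n\to\infty$,
\[
\dm(V_n,H_n)\asymp n^{-\frac1{k-1}}+n^{-\frac{k-k_0}{2(k-1)}},
\]
in the sense that the ratio of the two sides stays between two positive constants.
\end{theorem}

The upper bound in \cite{BP}, for $m=1$ and Lipschitz test functions, is $n^{-1/(2(k-1))}+n^{-(k-k_0)/(4(k-1))}$. For edges and triangles, $n^{-1/8}$ thus becomes $n^{-1/4}$. For $F$ alone, the order $n^{-1/(k-1)}$ was predicted in \cite{BP}; see \cite[Chapter 3]{Pen} and \cite{DST} for Poisson upper bounds of this type.

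\section{Proofs of the main theorems}\label{s:proofs}

\subsection{Preliminaries}

Put $\kappa=m^{1/4}$. For a convex Borel set $A\subset\R^m$ and $t>0$, the sets $A^t=\{\dist(\cdot,A)\le t\}$ and $A^{-t}=\{\dist(\cdot,A^c)>t\}$ are convex. Ball's theorem \cite{Bal} (see \cite{Ben,Rai} for this form) states that
\begin{equation}\label{e:ball}
\PP(N\in A^t\setminus A)\le4\kappa t,\qquad \PP(N\in A\setminus A^{-t})\le4\kappa t .
\end{equation}
In high dimension, the distance from an interior point to $\partial A$ is a poor measure of how easily Gaussian noise leaves $A$. The next lemma provides a substitute.

\begin{lemma}\label{l:depth}
Let $A\ne\emptyset,\R^m$ be closed and convex, and let $\epsilon>0$. There is a $1$-Lipschitz function $\rho:\R^m\to[0,\infty)$ such that, for all $s,t,c>0$ and $y\in\R^m$:
\begin{itemize}
\item[\rm(a)] $\pi_s(y):=\min\{\PP(y+sN\notin A),\,\PP(y+sN\in A^\epsilon)\}\le e^{2-2\rho(y)/s}$;
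\item[\rm(b)] $\{\rho<t\}$ is the difference of two nested convex sets, and $\PP(\rho(cN)<t)\le K\kappa(t+\epsilon)/c$.
\end{itemize}
\end{lemma}

\begin{proof}
The set $A(t)=\{y:\PP(y+tN\in A)\ge\Phi(1)\}$ is closed, and it is convex by the log-concavity of the Gaussian measure. Let $y\in A(t)$ and $B=(A-y)/t$. Every closed half-space containing $B$ has Gaussian measure at least $\Phi(1)$, so $B$ contains the closed unit ball $\mathbb B$. By convexity,
\[
y+sB+(t-s)\mathbb B\subset A,\qquad 0<s\le t .
\]
This has two consequences. First, $y+w\in A(s)$ whenever $|w|\le t-s$. Second, by the Gaussian isoperimetric inequality,
\[
\PP(y+sN\in A)\ge\PP\big(N\in B+(t/s-1)\mathbb B\big)\ge\Phi(t/s).
\]
Let $r(y)=\sup\{t:y\in A(t)\}$, with $\sup\emptyset=0$. Then $r\le\dist(\cdot,A^c)$. By the first consequence, $r$ is $1$-Lipschitz and $\{r\ge t\}=\bigcap_{s<t}A(s)$ is convex. Define $\rho=\max\{r,\dist(\cdot,A^\epsilon)\}$.

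Part (a) is trivial if $\rho(y)\le s$. Otherwise $\pi_s(y)\le\Phi(-\rho(y)/s)$: use the second consequence if $\rho(y)=r(y)$, and a hyperplane separating $y$ from $A^\epsilon$ if not. Now $\Phi(-x)\le e^{-x^2/2}\le e^{2-2x}$ for $x\ge0$.

For (b), note that
\[
\{\rho<t\}=\{\dist(\cdot,A)<t+\epsilon\}\setminus\{r\ge t\}\subset(A^{t+\epsilon}\setminus A)\cup(A\setminus A(t)).
\]
The construction commutes with dilations, so we may take $c=1$. By \eqref{e:ball}, it remains to estimate $\PP(N\in A\setminus A(t))$. With $N'$ an independent copy of $N$,
\begin{align*}
\Phi(-1)\,\PP(N\in A\setminus A(t))&\le\PP(N\in A,\,N+tN'\notin A)\\
&\le d_{TV}(N,N+tN')+\PP(N\notin A,\,N+tN'\in A).
\end{align*}
The relative entropy of $N+tN'$ with respect to $N$ is $\frac m2(t^2-\log(1+t^2))\le mt^4/4$. By Pinsker's inequality, the first term is at most $1\wedge\kappa^2t^2\le\kappa t$. By separation, the second is at most $\PP(0<\dist(N,A)\le t\xi)$, where $\xi$ is an independent standard normal variable. This is at most $4\kappa t$ by \eqref{e:ball}.
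\end{proof}

Given $A$ and $\epsilon$, define
\begin{equation}\label{e:h}
h(y)=\big(1-\epsilon^{-2}\dist(y,A)^2\big)_+^2,\qquad h_s(y)=\E h(y+sN),\qquad a_s=1\wedge\frac s\epsilon .
\end{equation}
If $A$ is $\emptyset$ or $\R^m$, then $h$ is constant and we put $\rho\equiv\infty$.

\begin{lemma}\label{l:der}
For $s>0$, $y\in\R^m$ and $1\le k\le4$,
\begin{equation}\label{e:der}
|\nabla^kh_s(y)|\le Ka_ss^{-k}e^{-\rho(y)/s},\qquad
\|\nabla^3h_s(y)\|_{\rm op}\le K\epsilon^{-2}s^{-1}e^{-\rho(y)/s}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Pi$ be the projection onto $A$. Then $\nabla h(y)=-4\epsilon^{-1}(1-|w|^2)_+w$ with $w=(y-\Pi y)/\epsilon$, and $y\mapsto y-\Pi y$ is $1$-Lipschitz. Hence $\nabla h$ is bounded by $2/\epsilon$, is $8\epsilon^{-2}$-Lipschitz, and vanishes outside $A^\epsilon\setminus A$.

For bounded $g$, the tensor $s^k\nabla_y^k\E g(y+sN)$ is the expectation of $g(y+sN)$ times the $k$th Hermite tensor of $N$. By Bessel's inequality, its squared norm is at most $k!\Var g(y+sN)$. Since $\one_A\le h\le\one_{A^\epsilon}$, we have $\Var h(y+sN)\le\pi_s(y)$. The Gaussian Poincar\'e inequality gives also $\Var h(y+sN)\le4s^2\epsilon^{-2}\pi_s(y)$. With Lemma \ref{l:depth}(a), this proves the first bound. For the second, take $k=1$ and let $g$ be a second order derivative of $h$ along two unit vectors, so that $\E g(y+sN)^2\le64\epsilon^{-4}\pi_s(y)$.
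\end{proof}

\subsection{Complete statement and proof of the portmanteau inequality}

The proof uses only integration by parts. We state it in that generality, which is close to the Stein couplings of \cite{CR} and is needed in Section \ref{s:graphs}.

\begin{theorem}[Full statement]\label{t:full}
Let $F\in\ZZ_+^d$ and $G\in\R^m$ be integrable random vectors, with $\E F=\lambda$. Let $(Z,\mu)$ be any $\sigma$-finite measure space. Let $F_z\in\ZZ_+^d$, $U_z\in\R^d$ and $u_z,v_z\in\R^m$ be jointly measurable random fields with
\[
\E\int\big(|u_z||v_z|+(|u_z|+|U_z|)\one_{\{F_z\ne F\}}\big)\mu(dz)<\infty .
\]
Assume that
\begin{align}
\E[(F-\lambda)f(F)]&=\E\int U_z\big(f(F_z)-f(F)\big)\mu(dz),\label{e:ibpF}\\
\E[G\,g(F,G)]&=\E\int u_z\big(g(F_z,G+v_z)-g(F,G)\big)\mu(dz)\label{e:ibpG}
\end{align}
for all bounded real $f,g$ such that $g(j,\cdot)$ is Lipschitz, uniformly in $j$. Then \eqref{e:main} holds, with the coefficients computed from these fields.
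\end{theorem}

Theorem \ref{t:main} is the case \eqref{e:fields}. Indeed, $\one_{\{F_z\ne F\}}\le|D_zF|$. So the integrability condition holds, $f(F)$ and $g(F,G)$ belong to $\dom D$, and (M1) in the Appendix gives \eqref{e:ibpF}--\eqref{e:ibpG}.

\begin{proof}
Let $\cD=\sup|\PP(G\in A_F)-\PP(N\in A_F)|$, the supremum being over families of convex Borel sets. Then $\dm(V,H)\le d_{TV}(F,X)+\cD$.

\medskip\noindent{\it Step 1: the Poisson part.}
Write $\Delta_ig(x)=g(x+e_i)-g(x)$, and fix $B\subset\ZZ_+^d$. Let $X^x_t$ be the immigration--death process started at $x$, with immigration rates $\lambda_i$ and unit death rate per individual. As in \cite{Bar}, the function $g(x)=-\int_0^\infty(\PP(X_t^x\in B)-\PP(X\in B))\,dt$ solves
\[
\sum_i\big(\lambda_i\Delta_ig(x)-x_i\Delta_ig(x-e_i)\big)=\one_B(x)-\PP(X\in B).
\]
An extra individual survives to time $t$ with probability $e^{-t}$. Hence $|\Delta_ig|\le1$ and $|\Delta_j\Delta_ig|\le\int_0^\infty2e^{-2t}dt=1$. The functions $f_i(x)=\Delta_ig((x-e_i)_+)$ thus satisfy $|f_i|\le1$ and $|\Delta_jf_i|\le1$. By \eqref{e:ibpF},
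\[
\PP(F\in B)-\PP(X\in B)=\sum_i\E\Big[\lambda_i\Delta_if_i(F)-\int U_z^{(i)}\big(f_i(F_z)-f_i(F)\big)\mu(dz)\Big].
\]
Splitting the integral according to the value of $F_z-F$ gives $d_{TV}(F,X)\le\alpha$.

\medskip\noindent{\it Step 2: smoothing and boundary layers.}
We may assume $\cD>0$. Choose
\[
\epsilon=\cD/(8\kappa).
\]
The indicator of a convex set $A$ lies between the functions \eqref{e:h} attached to the closures of $A^{-\epsilon}$ and of $A$. By \eqref{e:ball}, their Gaussian means differ from $\PP(N\in A)$ by at most $\cD/2$. Therefore
\begin{equation}\label{e:smooth}
\cD\le2\sup_h|\E h(F,G)-\E h(F,N)|,
\end{equation}
where each $h(j,\cdot)$ is of the form \eqref{e:h}. Fix such an $h$, with the associated $h_s(j,\cdot)$ and $\rho(j,\cdot)$.

For $0<s<1$ and $t\ge s$, put
\[
c_s=\sqrt{1-s^2},\qquad\sigma_t=1\wedge\kappa(t+\epsilon),\qquad W_{s,t}=e^{-\rho(F,c_sG)/t}.
\]
We have $\PP(\rho(F,c_sG)<t)\le K\sigma_t$. This is trivial for $s\ge1/2$. For $s<1/2$, Lemma \ref{l:depth}(b) bounds the probability by $K\kappa(t+\epsilon)+2\cD$, and $\cD=8\kappa\epsilon$. Summing over the layers $\{(k-1)t\le\rho<kt\}$, and using $\sigma_{kt}\le k\sigma_t$ and $W_{s,t}\le1$, we obtain
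\begin{equation}\label{e:layer}
\E W_{s,t}\le K\sigma_t,\qquad\|W_{s,t}\|_q\le K\sigma_t^{1/q}.
\end{equation}
Considering $t<\epsilon$ and $t\ge\epsilon$ separately, one also checks that
\begin{equation}\label{e:asigma}
a_t\sigma_t\le2(1\wedge\kappa t),\qquad a_t\sigma_t^{1/q}\le2(1\wedge\kappa t)^{1/q}.
\end{equation}

\medskip\noindent{\it Step 3: interpolation.}
The function $\Psi(s)=\E h_s(F,c_sG)$ is continuous on $[0,1]$, with $\Psi(0)=\E h(F,G)$ and $\Psi(1)=\E h(F,N)$. For $0<s<1$, the heat equation and \eqref{e:ibpG} give
\[
\Psi'(s)=s\,\E\langle\nabla^2h_s(F,c_sG),I\rangle-\frac s{c_s}\E\int u_z\cdot\big(\nabla h_s(F_z,c_sG+c_sv_z)-\nabla h_s(F,c_sG)\big)\mu(dz).
\]
As $|\nabla h_s|\le K/s$, replacing $F_z$ by $F$ costs at most $K\beta/c_s$. From now on the first argument is always $F$, and we omit it. Define $R_s(y,v)$ by
\begin{equation}\label{e:R}
\frac{\nabla h_s(y+c_sv)-\nabla h_s(y)}{c_s}=\nabla^2h_s(y)v+\frac{sc_s}2\nabla^3h_s(y)[v,\theta_s(v)]+R_s(y,v).
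\end{equation}
Then $|\Psi'(s)|\le K\beta/c_s+J_1(s)+J_2(s)+J_3(s)$, where
\begin{align*}
J_1(s)&=s\,|\E\langle\nabla^2h_s(c_sG),\Sigma-I\rangle|+s^2|\E\langle\nabla^3h_s(c_sG),T_s-\E T_s\rangle|,\\
J_2(s)&=s^2|\langle\E\nabla^3h_s(c_sG),\E T_s\rangle|,\\
J_3(s)&=s\,\E\int|u_z||R_s(c_sG,v_z)|\,\mu(dz).
\end{align*}
By \eqref{e:der}, H\"older's inequality and \eqref{e:layer}, $J_1(s)\le Ks^{-1}a_s\sigma_s^{1/q}(\gamma_1+\phi(s))$. So \eqref{e:asigma} and \eqref{e:weight} yield
\[
\int_0^1J_1(s)\,ds\le K\{(q+\log m)\gamma_1+\gamma_3\}.
\]

\medskip\noindent{\it Step 4: the term $J_2$.}
Since $|\theta_s(v)|\le(1\wedge|v|)/s$ for $s\le1$, we have $J_2(s)\le s\gamma_2\|\E\nabla^3h_s(c_sG)\|_{\rm op}$. For $s\le\epsilon$, the second bound in \eqref{e:der} and \eqref{e:layer} give $J_2(s)\le K\kappa\gamma_2/\epsilon$.

Let $s>\epsilon$. The superlevel sets of $h$ are convex, so $|\E h(c_sG+w)-\E h(c_sN+w)|\le\cD$ for every $w\in\R^m$. Integrating against a third order Hermite polynomial of an independent Gaussian vector, we get
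\[
\|\E\nabla^3h_s(c_sG)-\E\nabla^3h_s(c_sN)\|_{\rm op}\le K\cD s^{-3}.
\]
Moreover, $\E\nabla^3h_s(c_sN)=\E\nabla^3h_1(0)$ has norm at most $K$. Thus $J_2(s)\le K\gamma_2(1+\cD s^{-2})$. As $\cD/\epsilon=8\kappa$, it follows that $\int_0^1J_2(s)\,ds\le K\kappa\gamma_2$.

\medskip\noindent{\it Step 5: the term $J_3$.}
Put $b_t(v)=|v||\theta_t(v)|^2=|v|^3/(t^2+|v|^2)$. We claim that
\begin{equation}\label{e:Rbound}
s|R_s(y,v)|\le K\frac{a_s}{c_s}\int_s^\infty e^{-\rho(y)/t}\,b_t(v)\,\frac{dt}{t^2}.
\end{equation}
Suppose first that $|v|\le s$. Then $|v-s\theta_s(v)|\le|v|^2/s$, and $\rho\ge\rho(y)-s$ on the segment $[y,y+c_sv]$. Taylor's formula and \eqref{e:der} with $k=3,4$ give
\[
s|R_s(y,v)|\le Ka_ss^{-3}|v|^3e^{-\rho(y)/s}\le Ka_ss^{-1}b_s(v)e^{-\rho(y)/s}.
\]
If $|v|>s$, bound each term of \eqref{e:R} separately. Here $|v|\le2b_s(v)$, and $e^{-\rho(y')/s}\le e^{1-\rho(y)/|v|}$ for $y'\in\{y,y+c_sv\}$. So in both cases
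\[
s|R_s(y,v)|\le K\frac{a_s}{c_s}\Big(s^{-1}b_s(v)e^{-\rho(y)/s}+\one_{\{|v|>s\}}e^{-\rho(y)/|v|}\Big).
\]
The first term in the bracket is at most $8$ times the contribution of $[s,2s]$ to the integral in \eqref{e:Rbound}. The second is at most $10$ times that of $[|v|,2|v|]$. This proves the claim, and hence
\[
J_3(s)\le K\frac{a_s}{c_s}\int_s^\infty\E[W_{s,t}S_t]\,\frac{dt}{t^2}.
\]
For $t>1$ we use $\E[W_{s,t}S_t]\le\E S_t\le\gamma_2$. For $s\le t\le1$, \eqref{e:layer} gives
\[
\E[W_{s,t}S_t]\le K\big(\sigma_t\E S_t+\sigma_t^{1/q}\phi(t)\big).
\]
Since $\int_0^t(a_s/c_s)\,ds\le2ta_t$ for $t\le1$, Fubini's theorem and \eqref{e:asigma} yield
\[
\int_0^1J_3(s)\,ds\le K\Big(\gamma_2+\kappa\int_0^1\E S_t\,dt+\gamma_3\Big).
\]
Finally, $\int_0^1b_t(v)\,dt=|v|^2\arctan(1/|v|)\le2|v|(1\wedge|v|)$, so $\int_0^1\E S_t\,dt\le2\gamma_2$. Inserting the bounds of Steps 3--5 into \eqref{e:smooth} completes the proof.
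\end{proof}

\subsection{Proof of Theorem \ref{t:counter}}

We distort an almost Gaussian variable on a window of width $\omega$, so as to create an approximate atom. The resulting change in $\Sigma$ is cancelled by jumps of an auxiliary variable with values in a finite group.

Fix an integer $j\ge4$ with $(2-3/j)(1/2+\varepsilon)>1$. The constants $C,c>0$ below depend only on $j$.

\medskip\noindent{\it Step 1: functions on a finite group.}
Let $\vartheta=\pi/(4j)$ and $\omega=2^{-n/2}$. Equip $\GG=(\ZZ/2\ZZ)^n\times\ZZ/4\ZZ$ with the uniform probability. If $x\in(\ZZ/2\ZZ)^n$ has $l$ non-zero coordinates, put
\[
E_k(x)=(\cos k\vartheta)^{n-l}({\rm i}\sin k\vartheta)^l,\qquad0\le k\le2j .
\]
The addition formulae give $\sum_{x'}E_1(x')E_k(x+x')=E_{k+1}(x)$ for $k<2j$. For $g=(x,y)\in\GG$, define
\[
a(g)=\tfrac12{\rm Re}\big({\rm i}^{-y}E_1(x)\big),\qquad c_k(g)=\omega^{-1}{\rm Re}\big({\rm i}^yE_k(x)\big).
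\]
Summing first over the last coordinate, one finds
\begin{equation}\label{e:a}
\sum_ga(g)=0,\quad\sum_g|a(g)|=(\cos\vartheta+\sin\vartheta)^n\le\omega^{-3/j},\quad\sum_{g'}a(g')c_k(g+g')=c_{k+1}(g).
\end{equation}
Each $c_k$ is centered with $\|c_k\|_2\le1$. So its Fourier coefficients have absolute sum at most $|\GG|^{1/2}=2/\omega$. Furthermore, $c_j=-1$ on a quarter of $\GG$, and
\begin{equation}\label{e:c}
\|c_0\|_p,\ \|c_{2j}\|_p\le\omega^{2/p-1}\quad(1\le p\le2),\qquad\|c_k\|_1\le\cos^n((k-j)\vartheta).
\end{equation}
Choose $\psi\in C_c^\infty(\R)$ with $(-1)^j\psi^{(j-1)}(t)=t$ on $[-1,1]$, and set
\[
r(t,g)=\omega\sum_{k=0}^{2j-1}(-1)^k\psi^{(2j-1-k)}(t/\omega)\,c_k(g),\qquad\nabla_{g'}r(t,g)=r(t,g+g')-r(t,g).
\]
By \eqref{e:a}, the following expression telescopes:
\begin{equation}\label{e:tele}
\partial_tr+\omega^{-1}\sum_{g'}a(g')\nabla_{g'}r=\psi^{(2j)}(t/\omega)\,c_0-\psi(t/\omega)\,c_{2j}.
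\end{equation}
Also $r(t,g)=\sum_{\chi\ne1}r_\chi(t)\chi(g)$, a sum over non-trivial characters with $\sum_\chi\|r_\chi\|_\infty\le C$.

\medskip\noindent{\it Step 2: the functional.}
Take disjoint sets $B$ and $B_g$, $g\in\GG$, each of measure $\Lambda$. Define
\[
Y=\frac{\hat\eta(B)}{\sqrt\Lambda},\qquad\xi=\sum_g\eta(B_g)g,\qquad
G=Y+\frac1{\omega\Lambda}\sum_ga(g)\hat\eta(B_g)+r(Y,\xi)-\E r(Y,\xi).
\]
Clearly $G\in\dom D$. Let $\Lambda\to\infty$ with $n$ fixed. Since $\E\chi(\xi)=e^{-\Lambda|\GG|}$ for $\chi\ne1$, the pair $(Y,\xi)$ converges in law to $(N,\xi_0)$, where $\xi_0$ is uniform and independent of $N$. Hence $G$ converges in law to $G_\infty=N+r(N,\xi_0)$. For large $\Lambda$ we have $\PP(Y/\omega\in{\rm supp}\,\psi,\ \xi=g)\le C\omega/|\GG|$ for all $g$, and so
\begin{equation}\label{e:rnorm}
\|\nabla_gr(Y,\xi)\|_p\le C\omega^{1+1/p},\qquad1\le p\le2 .
\end{equation}

\medskip\noindent{\it Step 3: the coefficients.}
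We use Mehler's formula (M2). For bounded $f$ and $\chi\ne1$, the added points contribute an independent factor, so that
\[
\int_0^1\big|P_s[f(Y)\chi(\xi)]\big|\,ds\le\|f\|_\infty\int_0^1e^{-(1-s)\Lambda|\GG|}ds\le\frac{\|f\|_\infty}{\Lambda|\GG|}.
\]
With non-random $O(\cdot)$ constants that may depend on $n$, it follows that
\begin{align*}
z\in B:&\quad u_z=\Lambda^{-1/2}+O(\Lambda^{-3/2}),&&v_z=\Lambda^{-1/2}\big(1+\partial_tr(Y,\xi)\big)+O(\Lambda^{-1}),\\
z\in B_g:&\quad\Big|u_z-\frac{a(g)}{\omega\Lambda}\Big|\le\frac C{\Lambda|\GG|},&&v_z=\nabla_gr(Y,\xi)+O(\Lambda^{-1}).
\end{align*}
So $\Sigma-1$ equals \eqref{e:tele} evaluated at $(Y,\xi)$, up to an error of at most $C|\GG|^{-1}\sum_g|\nabla_gr(Y,\xi)|+O(\Lambda^{-1/2})$. By \eqref{e:c} and \eqref{e:rnorm}, for large $\Lambda$ and all $p\in[1,2]$,
\begin{equation}\label{e:cex1}
\|\Sigma-1\|_p\le C(\omega^{3/p-1}+\omega^{1+1/p})\le C\omega^{3/p-1}.
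\end{equation}
In the same way, \eqref{e:a} and \eqref{e:rnorm} with $p=2$ give, for large $\Lambda$,
\begin{equation}\label{e:cex2}
\bar\gamma_2\le C\Big(\omega^{-1}\sum_g|a(g)|+1\Big)\omega^3+O(\Lambda^{-1/2})\le C\omega^{2-3/j}.
\end{equation}

\medskip\noindent{\it Step 4: the Kolmogorov distance.}
On the event $\{|N|\le\omega,\ c_j(\xi_0)=-1\}$, the term $k=j$ of $r$ cancels $N$. There $|G_\infty|\le C\omega\sum_{k\ne j}|c_k(\xi_0)|$. By \eqref{e:c}, the last sum tends to zero in $L^1$ as $n\to\infty$. Therefore
\[
\PP(|G_\infty|<\omega/8)-\PP(|N|<\omega/8)\ge\big(\tfrac14-\tfrac18-o(1)\big)\PP(|N|\le\omega).
\]
For large $n$, and $\Lambda=\Lambda(n)$ large enough, $G_n=G$ thus satisfies $d_K(G_n,N)\ge c\omega$. By \eqref{e:cex1}--\eqref{e:cex2}, we have $\bar\gamma_1+\bar\gamma_2\le C\omega^{2-3/j}$, and $\gamma_1+\gamma_2=o(\omega)$ if $p<3/2$. Both assertions follow from the choice of $j$, after discarding finitely many $n$.\qed

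\subsection{Proof of Theorem \ref{t:poinc}}

Each of $\Sigma,T_t,S_t$ has the form $W=\int a(u_z)\otimes b(v_z)\mu(dz)$. Here $a(u)$ is $u$ or $|u|$, and $b(v)$ is $v$, $v\otimes\theta_t(v)$ or $|v||\theta_t(v)|^2$. The derivative of $\theta_t$ at $v$ has operator norm at most $(t^2+|v|^2)^{-1/2}$, so $b$ is $3$-Lipschitz. Hence
\[
|D_yW|\le3\int\big(|D_yu_z||v_z|+|u_z||D_yv_z|+|D_yu_z||D_yv_z|\big)\mu(dz).
\]
Estimate $\|D_yW\|_p$ by the Minkowski and Cauchy--Schwarz inequalities and (M3). Then (M4) gives $\|W-\E W\|_p\le K\zeta_p$. Since $\E\Sigma=\Cov(G)=I$, we get $\gamma_1\le K\zeta_p$ and $\gamma_3\le K(q+\log m)\zeta_p$.

For $2\le r\le3$, H\"older's inequality and (M3) give $\gamma_2\le\E\int|u||v|^{r-1}d\mu\le\E\int|v|^rd\mu$. The chaos expansion shows that $\E\int|u|^2d\mu\le\E|G|^2=m$, so also $\gamma_2\le(m\,\E\int|v|^4d\mu)^{1/2}$. Thus $\gamma_2\le\mathcal L$.\qed

\subsection{Proof of Theorem \ref{t:fourth}}

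We take $p=2$, and $C$ depends only on $m$ and the orders. Until Step 4, the kernels are bounded and supported in products of sets of finite measure.

\medskip\noindent{\it Step 1: contractions.}
We show that, for $1\le r\le k_i\wedge k_j$ and $0\le l\le r$,
\begin{equation}\label{e:contr}
\|f_i\star_r^lf_j\|^2\le C\Theta\qquad\text{unless }l=r=k_i=k_j .
\end{equation}
Write $\Theta=\sum_{i,j}\Theta_{ij}$, where $\Theta_{ij}=\E[(G^{(i)}G^{(j)})^2]-1-2\cdot\one_{i=j}$. Keep only the lowest and the highest chaos of $G^{(i)}G^{(j)}$. By (C2),
\[
\E[(G^{(i)}G^{(j)})^2]\ge\one_{i=j}+k_i!k_j!\sum_{r=0}^{k_i\wedge k_j}\binom{k_i}r\binom{k_j}r\|f_i\star_r^rf_j\|^2 .
\]
The term $r=0$ equals $1$, and the term $r=k_i=k_j$, if present, equals $\one_{i=j}$. So $\Theta_{ij}\ge0$, and \eqref{e:contr} holds for $l=r$.

Applying (C3) $n$ times gives, for $1\le n\le k_i$,
\[
\int_{Z^n}\|f_i(z,\cdot)\|^4\mu^n(dz)\le\int_{Z^n}\E(D_z^nG^{(i)})^4\mu^n(dz)\le C\Theta .
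\]
If $n=r-l\ge1$, the Cauchy--Schwarz inequality bounds $\|f_i\star_r^lf_j\|^2$ by $\int\|f_i(z,\cdot)\|^2\|f_j(z,\cdot)\|^2\mu^n(dz)$. This proves \eqref{e:contr}. The case $n=1$ also gives $\E\int|v|^4d\mu\le C\Theta$, whence $\gamma_2\le\mathcal L\le C\sqrt\Theta$.

\medskip\noindent{\it Step 2: $\gamma_1$ and second derivatives.}
We have $u_z=Jv_z$ with $J={\rm diag}(1/k_i)$. Write $w_{yz}=D^2_{y,z}G$. Apply (C1) to the pairs $(f_i,f_j)$, $(f_i(x,\cdot),f_i(y,\cdot))$ and $(f_i(y,\cdot),f_i(y,\cdot))$, and integrate over $x$ and $y$. The squared norms that appear are those of $f_i\star_r^lf_j$, of $f_i\star_r^lf_i$ with $r<k_i$, and of $f_i\star_{r+1}^lf_i$ with $l\le r$. The only ones not covered by \eqref{e:contr} come from $\E\Sigma=I$. Therefore $\gamma_1^2\le C\Theta$ and
\begin{equation}\label{e:w}
\E\iint\Big(\int w^{(i)}_{xz}w^{(i)}_{yz}\mu(dz)\Big)^2\mu(dx)\mu(dy)+\E\int\Big(\int|w_{yz}|^2\mu(dz)\Big)^2\mu(dy)\le C\Theta .
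\end{equation}
Let $M$ be the sum over $i$ of the norms of the symmetric kernels $w^{(i)}$, as operators on $L^2(\mu)$. As in \cite{NPR}, the first term of \eqref{e:w} yields $\E M^4\le C\Theta$.

\medskip\noindent{\it Step 3: $\gamma_3$.}
The variable $S_t$ and the entries of $T_t$ have the form $W=\int\varphi(v_z)\mu(dz)$. Here $\varphi(v)=t^2\varphi_1(v/t)$, and $\varphi_1(v)$ is $|Jv||v|^3/(1+|v|^2)$ or $k_i^{-1}v_iv_jv_l/\sqrt{1+|v|^2}$. Thus $|\nabla^2\varphi|\le C$ and $|\nabla\varphi(v)|\le C|v||\theta_t(v)|$. In particular, $\int|\nabla\varphi(v_z)|^2\mu(dz)\le CS_t$. By Taylor's formula,
\[
\Big|D_yW-\int\nabla\varphi(v_z)\cdot w_{yz}\,\mu(dz)\Big|\le C\int|w_{yz}|^2\mu(dz).
\]
Now (M4) and \eqref{e:w} give
\[
\phi(t)^2\le C\big(\E[M^2S_t]+\Theta\big)\le C\big(\sqrt\Theta\,(\E S_t+\phi(t))+\Theta\big).
\]
We know that $\phi(t)$ is finite and that $\E S_t\le C(1\wedge\Theta t^{-2})$. Hence $\phi(t)\le C\Theta^{1/4}(1\wedge\sqrt\Theta/t)+C\sqrt\Theta$, and
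\[
\gamma_3\le C\int_0^1t^{-1/2}\phi(t)\,dt\le C\sqrt\Theta .
\]
Theorem \ref{t:main} gives the result for bounded kernels.

\medskip\noindent{\it Step 4: general kernels.}
We use a martingale approximation; compare \cite{Zhe}. Choose successively finer finite partitions of increasing sets of finite measure, which together generate $\mathscr Z$. Let $G_n$ be the conditional expectation of $G$ given the counts in the cells of the $n$th partition. Its components are multiple integrals of the same orders with step kernels, and $G_n\to G$ in $L^4$. The same is true of $\Cov(G_n)^{-1/2}G_n$, since this matrix only mixes components of equal order. Along the latter sequence $\Theta$ converges, and so does $\beta$, because $u$ converges in $L^2(\PP\otimes\mu)$. Finally, comparing $A_j$ with $A_j^{\pm t}$ and using \eqref{e:ball} shows that $\dm$ is lower semicontinuous under convergence in probability of $G$.\qed

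\section{Random graphs: proof of Theorem \ref{t:graphs}}\label{s:graphs}

Constants $C,c>0$ do not depend on $n$. Put $\tau=nt_n^\ell\sim n^{-1/(k-1)}$ and $\sigma^2=\tau^{-(k-k_0)}$. We must show that $\dm(V_n,H_n)\asymp\tau+\sigma^{-1}$.

Let $k_a$ be the order of $\Gamma_a$, and let $Z_a$ be the set of tuples $x\in(\R^\ell)^{k_a}$ that induce $\Gamma_a$. Let $\nu_a$ be the restriction of $\mu_n^{k_a}/k_a!$ to $Z_a$. By \cite[Proposition 3.1]{Pen}, $\nu_a(Z_a)=\E M_a\asymp n\tau^{k_a-1}$. This is of order $1$ for $a\le d$, and of order $\sigma^2$ for $a>d$. Write $\nabla_xW=W(\eta+\sum_i\delta_{x_i})-W(\eta)$. The multivariate Mecke formula \cite[Theorem 4.4]{LP} gives
\begin{equation}\label{e:mecke}
\E[(M_a-\E M_a)W]=\int\E[\nabla_xW]\,\nu_a(dx).
\end{equation}
So Theorem \ref{t:full} applies on the disjoint union of the spaces $(Z_a,\nu_a)$, with $F_x=F+\nabla_xF$, $v_x=\nabla_xG$ and
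\[
(U_x,u_x)=(e_a,0)\ \text{ on }Z_a\ (a\le d),\qquad(U_x,u_x)=\big(0,\,e_j/\sqrt{\Var M_{d+j}}\big)\ \text{ on }Z_{d+j}.
\]

\medskip\noindent{\it Upper bound.}
Take $p=2$. Let $B_x$ be the ball with center $x_1$ and radius $2kt_n$, so that $\mu_n(B_x)\le C\tau$. By connectedness, $\nabla_xM_b$ depends only on the points of $\eta$ in $B_x$, and $0\le\nabla_xM_b\le(k+\eta(B_x))^k$. If $x\in Z_a$, $k_b=k_a$ and $\eta(B_x)=0$, then $\nabla_xM_b=\one_{a=b}$. Consequently
\[
\alpha\le C\sum_{a\le d}\int\PP(\eta(B_x)>0)\,\nu_a(dx)\le C\tau .
\]
Likewise, \eqref{e:mecke} gives $\Cov(M_a,M_b)=(\one_{a=b}+O(\tau))\E M_a$ for $a,b>d$. So $\Var M_a\asymp\sigma^2$ and $\E\Sigma=\Cov(G)=I+O(\tau)$.

Let $x\in Z_a$ with $a>d$. Then $F_x\ne F$ forces $\eta(B_x)\ge k-k_0$, an event of probability at most $C\sigma^{-2}$. Moreover, $|u_x|+\|v_x\|_2\le C/\sigma$. As $\nu_a(Z_a)\le C\sigma^2$, we obtain $\beta+\gamma_2\le C/\sigma$.

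The integrands of $\Sigma$, $T_t$ and $S_t$ have $L^2$ norm at most $C\sigma^{-2}$. Their values at $x$ and $x'$ are independent unless $B_x\cap B_{x'}\ne\emptyset$. For fixed $x$, the set of such $x'$ has measure at most $C\tau^{k_0}\le C$. All the variances are therefore at most $C\sigma^{-2}$, uniformly in $t$. Thus $\gamma_1+\gamma_3\le C(\tau+\sigma^{-1})$, and the upper bound follows.

\medskip\noindent{\it Lower bound.}
The variable $G^{(1)}$ lives on a translated lattice of mesh of order $1/\sigma$. Take the open slab between two consecutive lattice values near the origin. It gives $\dm(V_n,H_n)\ge c/\sigma$.

It remains to prove that $d_{TV}(M_1,X^{(1)})\ge c\tau$. The function $\psi(j)=\lambda_12^{-j-1}-j2^{-j}$ is bounded uniformly in $n$, and $\E\psi(X^{(1)})=0$. So it suffices to show that $\E\psi(M_1)\ge c\tau$. Since $\nabla_xM_1\ge1$ on $Z_1$, \eqref{e:mecke} yields
\[
\E\psi(M_1)=\int\E\big[2^{-M_1}\big(\tfrac12-2^{-\nabla_xM_1}\big)\big]\nu_1(dx)\ge\frac14\int\E\big[2^{-M_1}\one_{\{\nabla_xM_1\ge2\}}\big]\nu_1(dx).
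\]
Let $C_x=\{y:(y,x_2,\dots,x_k)\in Z_1\}$. This set lies within distance $kt_n$ of $x_1$. On the event $\{\eta(C_x)=\eta(B_x)=1\}$ we have $\nabla_xM_1\ge2$. On the same event the only point of $\eta$ in $B_x$ is isolated, so $M_1=M_1(\eta|_{B_x^c})$. By independence and Jensen's inequality,
\[
\E\big[2^{-M_1}\one_{\{\nabla_xM_1\ge2\}}\big]\ge2^{-\lambda_1}e^{-\mu_n(B_x)}\mu_n(C_x)\ge c\,\mu_n(C_x).
\]
As a function of $(x_2,\dots,x_k)$, the quantity $\mu_n(C_x)$ has $\mu_n^{k-1}$-integral $k!\lambda_1\ge c$. It vanishes outside a set of measure at most $Cn\tau^{k-2}\le C/\tau$. By the Cauchy--Schwarz inequality,
\[
\int\mu_n(C_x)\,\nu_1(dx)=\frac1{k!}\int\mu_n(C_x)^2\,\mu_n^{k-1}(dx_2,\dots,dx_k)\ge c\tau ,
\]
and the proof is complete.\qed

\appendix
\section{Appendix}

\subsection{Malliavin operators}

\begin{itemize}
\item[(M1)] For $W,W'\in\dom D$, $\Cov(W,W')=\E\int(-D_zL^{-1}W)\,D_zW'\,\mu(dz)$. See \cite{PSTU}.
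\item[(M2)] Keep each point of $\eta$ with probability $s$, and add an independent Poisson measure with control $(1-s)\mu$. Let $P_sW$ be the conditional mean, given $\eta$, of $W$ evaluated at the result. For $W\in\dom D$, $-D_zL^{-1}W=\int_0^1P_s(D_zW)\,ds$. See \cite[Section 3]{LPS}.
\item[(M3)] For $W\in\dom D$, $r\ge1$ and almost all $y,z$, one has $\|D_zL^{-1}W\|_r\le\|D_zW\|_r$ and $\|D^2_{y,z}L^{-1}W\|_r\le\|D^2_{y,z}W\|_r$. See \cite[Lemma 3.4]{LPS}.
\item[(M4)] For integrable $W$ and $p\in[1,2]$, $\E|W-\E W|^p\le2^{2-p}\,\E\int|D_yW|^p\mu(dy)$. See \cite[Remark 4.4]{Tr1}.
\end{itemize}
Statements (M3) and (M4) extend to vectors with the same constants. To see this, apply them to $\langle W,x\rangle$ and integrate the $r$th (or $p$th) powers over a standard Gaussian $x$.

\subsection{Contractions}

Let $f$ and $g$ be bounded symmetric kernels in $a\ge1$ and $b\ge1$ variables, supported in products of sets of finite measure. The contraction $f\star_r^lg$ is obtained from $f\otimes g$ by identifying $r$ variables of $f$ with $r$ variables of $g$, and integrating out $l$ of them. Norms of kernels are $L^2$ norms, and a tilde denotes symmetrization. The product formula (see \cite[Section 1.2]{BP}) is
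\[
I_a(f)I_b(g)=\sum_{r=0}^{a\wedge b}r!\binom ar\binom br\sum_{l=0}^r\binom rlI_{a+b-r-l}(f\star_r^lg).
\]
\begin{itemize}
\item[(C1)] Consequently, $\int I_{a-1}(f(z,\cdot))I_{b-1}(g(z,\cdot))\mu(dz)$ is a linear combination of the integrals $I_{a+b-r-l}(f\star_r^lg)$, $1\le l\le r\le a\wedge b$, with coefficients depending only on $a$ and $b$.
\item[(C2)] $(a+b)!\,\|\widetilde{f\otimes g}\|^2=a!\,b!\sum_{r=0}^{a\wedge b}\binom ar\binom br\|f\star_r^rg\|^2$. See \cite{NR}.
\item[(C3)] For $W=I_a(f)$, $\E\int(D_zW)^4\mu(dz)\le4a\big(\E W^4-3(\E W^2)^2\big)$. See \cite[Lemma 3.2]{DP}.
\end{itemize}

\end{document}
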